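\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\sd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{result}{Result}

\title{How much can acceleration accelerate decay?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\begin{document}

\maketitle

\begin{abstract}
We determine how far a bounded acceleration can change the decay rate of an Unruh-DeWitt detector with gap $\Delta$ that emits a particle of mass $m$ in 3+1 dimensions. Let $\epsilon=am^2/(\Delta^2-m^2)^{3/2}$. Over all paths with proper acceleration at most $a$, the largest relative change of the instantaneous rate is $\frac{m}{\Delta}\sqrt{\epsilon/\pi}+O(\epsilon)$. It is reached on a logarithmic spiral joined to a hyperbola. Over all stationary paths the largest change is of exact order $\epsilon^{3/4}$, compared with $\epsilon^{5/6}$ for circular motion and $\epsilon$ for uniform linear acceleration. The order-one peaks found at low acceleration in 1+1 dimensions therefore do not survive on any path. In the detector model of $\mathrm{^{210}Po}$, the change at the proposed acceleration of $4.8\times10^{26}\,\mathrm{m/s^2}$ is below $4.3$ percent, whatever the motion.
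\end{abstract}

Since the work of Fulling \cite{Fulling}, Unruh \cite{Unruh} and DeWitt \cite{DeWitt} it has been known that acceleration changes how a detector responds to the Minkowski vacuum; see \cite{Crispino} for a review. Unstable particles are natural detectors, and their decay under uniform acceleration was studied in \cite{Muller,Matsas}.

Beenakker and Venhoek \cite{BV} modelled decay as the de-excitation of a detector coupled to a massive field in 1+1 dimensions. They found that the rate oscillates between zero and twice its inertial value, down to arbitrarily small accelerations. From fits to the peaks they estimated that the effect could be seen in $\mathrm{^{210}Po}$ at $4.8\times10^{26}\,\mathrm{m/s^2}$, and at lower accelerations if these are controlled more precisely. They left open what happens in 3+1 dimensions and for circular motion.

Results are available for particular motions. The uniformly accelerated rate is known in every dimension \cite{Takagi}, and decay has been studied in accelerated cavities \cite{Lorek,Toussaint}, in a magnetic field \cite{Pierini} and under uniform rotation \cite{Petruzziello}. For massless fields there are also results on all stationary paths \cite{Letaw,Good} and on non-uniform acceleration \cite{Matsuda}. A massless quantum, however, never meets the detector again, whereas a massive one can.

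That returning particles make a rate oscillate is well known from photodetachment in an electric field \cite{Fabrikant,DuDelos}. This closed-orbit picture has been extended to bifurcating orbits, where the oscillations are enhanced \cite{Peters}, and to time-dependent fields \cite{Yang}. We borrow it here. Our small parameter is likewise the analogue of the one that governs decays in strong fields \cite{Akhmedov}.

In this paper we optimise over the path, which to our knowledge has not been done for this problem. We prove a bound for all paths of bounded acceleration and show that its leading constant is sharp. We also find the exact order of the largest effect among circular paths and among all stationary paths.

Sections~\ref{sec:model} and~\ref{sec:inertial} set up the model in natural units, and Section~\ref{sec:accelerated} contains the results. We apply them to $\mathrm{^{210}Po}$ in Section~\ref{sec:phys} and discuss what remains open in Section~\ref{sec:conclusion}. The longer proofs are in the appendices.

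\section{Detector model}\label{sec:model}

We take the model of \cite{BV} to 3+1 dimensions, with signature $(+,-,-,-)$. A two-level detector with gap $\Delta$ follows a smooth timelike path $x(\tau)$, parameterised by proper time. It couples through $GM\phi(x(\tau))$ to a real scalar field of mass $0<m<\Delta$ in the Minkowski vacuum. We work to lowest order in $G$ and divide all rates by $G^2|\langle0|M|1\rangle|^2$.

The detector is switched on at $\tau-T$ and read out at $\tau$. Let $s(\kappa)$ be the timelike distance between $x(\tau)$ and $x(\tau-\kappa)$. At timelike distance $s$ the Wightman function is
\begin{align}
W(s)=\frac{1}{4\pi^2}\int_m^\infty\sd\omega\,\sqrt{\omega^2-m^2}\,e^{-i\omega(s-i0)}.\label{eq:W}
\end{align}

Sharp switching makes the decay probability diverge in 3+1 dimensions, but the divergence does not depend on the path. By equations (4.4) and (4.7) of Louko and Satz \cite{LoukoSatz}, the instantaneous decay rate exceeds that of an equally switched inertial detector by $2\re I(T)$, where
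\begin{align}
I(T)=\int_0^T\sd\kappa\,e^{i\Delta\kappa}\left[W(s(\kappa))-W(\kappa)\right].\label{eq:I}
\end{align}
This integral needs no regulator. We study the relative change
\begin{align}
R(T)=\frac{2\re I(T)}{\Gamma_0},\qquad 0<T\le\infty,
\end{align}
where $\Gamma_0$ is the long-time inertial rate.

The change in the decay probability is the integral of $2\re I$ over the readout time. Any bound on $|R|$ that is uniform in the path and in $T$ therefore also bounds the change of the probability per unit time, the quantity used in \cite{BV}, in units of $\Gamma_0$.

\section{Inertial detector}\label{sec:inertial}

Let $Q$, $k$ and $\theta$ be the kinetic energy, momentum and rapidity of the emitted particle:
\begin{align}
Q=\Delta-m,\qquad k=m\sinh\theta,\qquad\Delta=m\cosh\theta.
\end{align}
The Fourier transform of (\ref{eq:W}) gives $\Gamma_0=k/2\pi$.

Rotating the contour in (\ref{eq:W}) to $\omega=m-it$ yields
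\begin{align}
W(s)=\int_0^\infty\sd t\,f(t)e^{-(t+im)s},\qquad f(t)=\frac{e^{-3\pi i/4}}{4\pi^2}\sqrt{t(2m-it)}.
\end{align}
We have $4\pi^2|f|\le\sqrt{2mt}+t$ and $|\sqrt{2m-it}-\sqrt{2m}|\le\sqrt t$. With
\begin{align}
c_0=\frac{\sqrt m}{2(2\pi)^{3/2}},\qquad w(s)=\frac{c_0}{s^{3/2}}+\frac{1}{4\pi^2s^2}=\frac{c_0}{s^{3/2}}\left(1+\sqrt{\frac{2}{\pi ms}}\right),
\end{align}
it follows that
\begin{align}
|W|\le w,\qquad|W'|\le mw+|w'|,\qquad\left|W-\frac{c_0e^{-3\pi i/4}e^{-ims}}{s^{3/2}}\right|\le\frac{1}{4\pi^2s^2}.\label{eq:Wbounds}
\end{align}

\section{Accelerated detector}\label{sec:accelerated}

From now on the proper acceleration is at most $a$. Its direction and time dependence are arbitrary. The relevant small parameter is
\begin{align}
\epsilon=\frac{am^2}{k^3}=\frac{a}{m\sinh^3\theta}.
\end{align}
Order symbols refer to $a\to0$ at fixed $m$ and $\Delta$. Since $R$ is dimensionless, the constants in $O(\epsilon)$ depend only on $\Delta/m$.

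\subsection{Returning particles}\label{sec:returns}

Write the chord as $x(\tau)-x(\tau-\kappa)=s\hat y$, with $\hat y$ a unit vector. Its $\kappa$-derivative is the four-velocity $u$ at $\tau-\kappa$. Hence
\begin{align}
s'=\hat y\cdot u=\cosh\eta,
\end{align}
where $\eta\ge0$ is the rapidity of the chord relative to the detector at that time.

Using $\hat y'=(u-\hat y\cosh\eta)/s$ we get $s''=\hat y\cdot u'-\sinh^2\eta/s$. The part of $\hat y$ orthogonal to $u$ has length $\sinh\eta$, so $\hat y\cdot u'=a_\parallel\sinh\eta$ with $|a_\parallel|\le a$. For $p=\sinh\eta$ this gives
\begin{align}
\frac{\sd\eta}{\sd\kappa}=\frac{\sd p}{\sd s}=a_\parallel-\frac ps,\qquad\text{so that}\qquad p(s)=\frac1s\int_0^s\sd\sigma\,\sigma\,a_\parallel(\sigma).\label{eq:p}
\end{align}
Here $\eta$ is locally Lipschitz, being the distance between two smooth curves on the unit hyperboloid. The differential equation holds almost everywhere, with $a_\parallel=0$ where $\eta=0$. As $\sd\kappa=\sd s/\sqrt{1+p^2}$, we conclude that
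\begin{align}
p\le\frac{as}{2},\qquad\left|\frac{\sd p}{\sd s}\right|\le\frac{3a}{2},\qquad0\le s-\kappa\le\frac{a^2s^3}{24},\qquad\kappa\ge\frac2a\arsinh\frac{as}{2}.\label{eq:geom}
\end{align}
The last inequality is a Lorentzian form of Schur's classical comparison theorem for curves.

By (\ref{eq:Wbounds}), the path-dependent term in (\ref{eq:I}) oscillates with the phase
\begin{align}
\Phi=\Delta\kappa-ms,\qquad\frac{\sd\Phi}{\sd\kappa}=m(\cosh\theta-\cosh\eta).
\end{align}
This is stationary when $\eta=\theta$. A particle emitted at $\tau-\kappa$ can then travel along the chord and meet the detector again at $\tau$. We call this a return. By (\ref{eq:geom}) there is no return before $s$ reaches
\begin{align}
s_*=\frac{2\sinh\theta}{a}.
\end{align}
Define $\kappa_*$ by $s(\kappa_*)=s_*$, so that $2\theta/a\le\kappa_*\le s_*$. Appendix~\ref{app:general} shows that
\begin{align}
R(T)=\frac{2c_0}{\Gamma_0}\re\left[e^{-3\pi i/4}\int_{\kappa_*}^T\sd\kappa\,\frac{e^{i\Phi}}{s^{3/2}}\right]+O(\epsilon),\label{eq:master}
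\end{align}
uniformly in the path and in $T$. The integral is omitted when $T\le\kappa_*$.

\subsection{Arbitrary paths}\label{sec:arbitrary}

\begin{result}\label{res:general}
Consider all smooth paths with proper acceleration at most $a$, and all $0<T\le\infty$.

(a) If $\Delta\le2m$ and $\epsilon\le10^{-2}$, then $|R(T)|\le\sqrt\epsilon$.

(b) For every fixed $\Delta>m$, both $\sup R$ and $\sup(-R)$ equal
\begin{align}
\frac m\Delta\sqrt{\frac\epsilon\pi}+O(\epsilon).\label{eq:sharp}
\end{align}
\end{result}

The upper bounds are proved in Appendix~\ref{app:general}. To reach (\ref{eq:sharp}), we make the first return as early as possible and make every longer chord a return as well:
\begin{align}
p(s)=\min\left(\frac{as}{2},\,\sinh\theta\right).\label{eq:spiral}
\end{align}
This is realised by $\hat y=(\cosh\zeta,\sinh\zeta,0,0)$ with $\sd\zeta/\sd\kappa=p/s$. The velocity then has rapidity $\zeta+\eta$, so the proper acceleration is $p/s+\sd p/\sd s$. It equals $a$ during the last $2\theta/a$ of proper time before readout, where the path is a hyperbola. Earlier it equals $\sinh\theta/s\le a/2$. There $\zeta=\tanh\theta\,\ln s+\text{const}$, which is a logarithmic spiral in the Minkowski plane.

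On the spiral the phase keeps the constant value
\begin{align}
\Phi_a=\frac{2(\Delta\theta-k)}{a},
\end{align}
and $\sd\kappa=(m/\Delta)\,\sd s$. Equation (\ref{eq:master}) therefore gives, for $T>\kappa_*$,
\begin{align}
R(T)=\frac m\Delta\sqrt{\frac\epsilon\pi}\left(1-\sqrt{\frac{s_*}{s(T)}}\right)\cos\left(\Phi_a-\frac{3\pi}{4}\right)+O(\epsilon).
\end{align}
Take $T$ large, and lower $a$ by a relative amount $O(\epsilon)$ to make the cosine $+1$ or $-1$. This attains (\ref{eq:sharp}) with either sign. The one jump in the acceleration can be smoothed without exceeding $a$. By dominated convergence in (\ref{eq:I}), this changes $R$ arbitrarily little.

No such bound exists in 1+1 dimensions. There the Wightman function behaves as $e^{-i\pi/4}e^{-ims}/\sqrt{8\pi ms}$ at large $s$. On the same path the rate then changes by $\sqrt{2T/\pi\Delta}\,\cos(\Phi_a-\pi/4)$ plus a term bounded in $T$, however small $a$ is.

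\subsection{Patterns in the peaks}\label{sec:peaks}

For uniform linear acceleration $p=as/2$, and there is exactly one return, at $\kappa=2\theta/a$. In 1+1 dimensions the long-time rate is $e^{\pi\Delta/a}K_{i\Delta/a}(m/a)^2/\pi a$ \cite{BV}. The classical large-order expansion (\cite{Erdelyi}, Section 7.13.2) reads
\begin{align}
K_{i\Delta/a}\left(\frac ma\right)=\sqrt{\frac{2\pi a}{k}}\,e^{-\pi\Delta/2a}\left[\sin\left(\frac{\Phi_a}{2}+\frac\pi4\right)+O(\epsilon)\right].
\end{align}
Relative to its inertial value $1/k$, the rate is thus $1+\sin\Phi_a+O(\epsilon)$. To leading order the peaks lie at
\begin{align}
a_n=\frac{\Delta\theta-k}{\pi\left(n-\frac34\right)}.\label{eq:peaks}
\end{align}
Near threshold $\Delta\theta-k\approx k^3/3m^2\propto Q^{3/2}$, so the exponent fitted as $1.400$ in \cite{BV} tends to $3/2$.

In 3+1 dimensions the same return gives (Appendix~\ref{app:linear})
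\begin{align}
R(\infty)=-\frac\epsilon2\cos\Phi_a+O(\epsilon^{3/2}).\label{eq:linear}
\end{align}
This is the relativistic counterpart of the known photodetachment oscillation \cite{Fabrikant,DuDelos}, and we include it for comparison. Near threshold the $n$-th oscillation has an amplitude of about $1/6\pi n$.

\subsection{Circular and other stationary paths}\label{sec:stationary}

The spiral focuses the emitted particles on a single readout event. For a lasting change of the lifetime we turn to the stationary paths, on which $s(\kappa)$ does not depend on $\tau$. These were classified by Letaw \cite{Letaw}. Their squared distance is
\begin{align}
q(\kappa)=s^2=2A\,\frac{\cosh\alpha\kappa-1}{\alpha^2}-2B\,\frac{1-\cos\beta\kappa}{\beta^2},\label{eq:q}
\end{align}
or a limit of this, with $B\ge0$, $A-B=1$ and squared proper acceleration $A\alpha^2+B\beta^2$.

The case $B=0$ is linear acceleration, and $\alpha=0$ is circular motion with speed $\sqrt{B/A}$. The case $\beta=0$ is the catenary, and the limit $\alpha,\beta\to0$ is the cusped path. The remaining paths, called loxodromic, combine circular motion with acceleration along the axis.

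\begin{result}\label{res:stationary}
Fix $\Delta>m$. Let $R_{\mathrm{circ}}$ and $R_{\mathrm{stat}}$ be the suprema of $|R(\infty)|$ over all circular paths and over all stationary paths, respectively, with proper acceleration at most $a$. There are constants $c,C>0$, depending only on $\Delta/m$, such that for all sufficiently small $a$
\begin{align}
c\,\epsilon^{5/6}\le R_{\mathrm{circ}}\le C\epsilon^{5/6},\qquad c\,\epsilon^{3/4}\le R_{\mathrm{stat}}\le C\epsilon^{3/4}.
\end{align}
The upper bounds also hold for every finite $T$.
\end{result}

The proof is in Appendix~\ref{app:stationary}. On a circle with suitable speed two returns merge, forming a fold caustic. On a suitable loxodromic path three merge, forming a cusp. Counting parameters would allow four returns to merge at special values of $\Delta/m$, but we show that this never happens.

\section{Physical realisation}\label{sec:phys}

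Restoring $\hbar$ and $c$, we have
\begin{align}
\epsilon=\frac{a}{a_*},\qquad a_*=\frac{mc^3}{\hbar}\sinh^3\theta.
\end{align}
For $\mathrm{^{210}Po}$ we use the values of \cite{BV}, $mc^2=3727.38\,\mathrm{MeV}$ and $Q=5.4075\,\mathrm{MeV}$. These give $\sinh\theta=0.05389$ and $a_*=2.66\times10^{29}\,\mathrm{m/s^2}$. Equation (\ref{eq:peaks}) puts the 100th peak of the 1+1 dimensional model at $2.8\times10^{26}\,\mathrm{m/s^2}$.

The table gives the size of $R$ in 3+1 dimensions at two accelerations from \cite{BV}: their estimate for that peak, and the value they quote for the LHC. The third and fourth columns are the leading terms of (\ref{eq:linear}) and (\ref{eq:sharp}). The last is the strict bound of Result~\ref{res:general}(a).

\begin{center}
\begin{tabular}{ccccc}
\hline
$a$ ($\mathrm{m/s^2}$) & $\epsilon$ & linear & optimal path & strict bound\\
\hline
$4.8\times10^{26}$ & $1.8\times10^{-3}$ & $9.0\times10^{-4}$ & $2.4\times10^{-2}$ & $4.3\times10^{-2}$\\
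$2.9\times10^{20}$ & $1.1\times10^{-9}$ & $5.5\times10^{-10}$ & $1.9\times10^{-5}$ & $3.4\times10^{-5}$\\
\hline
\end{tabular}
\end{center}

In particular, a 10 percent change requires the acceleration to exceed $2.6\times10^{27}\,\mathrm{m/s^2}$ somewhere on the path. This holds for any interaction time and however precisely the motion is controlled.

These numbers refer to the detector model, in which the emitted particle is free and recoil is neglected. A real alpha particle tunnels through a Coulomb barrier and feels the accelerating field. The effect of a field on that tunnelling \cite{Palffy} is not covered by our bounds.

\section{Conclusions and outlook}\label{sec:conclusion}

We have answered the questions of \cite{BV} on 3+1 dimensions and on circular motion. The oscillations persist, but their amplitude vanishes with the acceleration on every path. A suitable path nevertheless does much better than uniform linear acceleration. The order $\epsilon$ improves to $\epsilon^{5/6}$ on circles, to $\epsilon^{3/4}$ on loxodromic paths and to $\epsilon^{1/2}$ on the spiral. Each of these is optimal in its class, and for the last we have the sharp constant.

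The sharpness in Result~\ref{res:general}(b) concerns the instantaneous rate. For the long-time average on non-stationary paths, our results place the largest change between the orders $\epsilon^{3/4}$ and $\epsilon^{1/2}$, and we have not determined the exponent.

We have also not treated beta decay or black hole backgrounds. The estimates of Section~\ref{sec:returns} involve only the path, so they are available for decays into several particles as well.

\appendix

\section{Bounds for arbitrary paths}\label{app:general}

\subsection{Splitting the integral}

Define
\begin{align}
Y(s)=\int_0^\infty\sd t\,\frac{f(t)}{iQ-t}\,e^{-(t+im)s},\qquad h(s)=e^{ims}Y'(s)=\int_0^\infty\sd t\,f(t)\,\frac{t+im}{t-iQ}\,e^{-ts}.
\end{align}
Then $Y'+i\Delta Y=W$. With $\Lambda=\max(1,m/Q)$ we have
\begin{align}
|Y|\le w/Q,\qquad|h|\le\Lambda w,\qquad|h'|\le\Lambda|w'|.
\end{align}
Along the path,
\begin{align}
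\frac{\sd}{\sd\kappa}\left[e^{i\Delta\kappa}Y(s)\right]=e^{i\Delta\kappa}W(s)+(\cosh\eta-1)\,h(s)\,e^{i\Phi}.
\end{align}
Subtract the same identity for the inertial path and integrate. The boundary term at $\kappa=0$ vanishes, because $s-\kappa=O(\kappa^3)$ and $Y'=O(\kappa^{-2})$. Writing $S=s(T)$, we obtain
\begin{align}
I(T)&=E(T)-N(T),\qquad E(T)=e^{i\Delta T}\left[Y(S)-Y(T)\right],\label{eq:early}\\
N(T)&=\int_0^S\sd s\,g\,e^{i\Phi},\qquad g=(1-\sech\eta)\,h.\nonumber
\end{align}
By (\ref{eq:geom}) and $1-\sech\eta\le p^2/2$,
\begin{align}
|g|\le\frac{\Lambda a^2s^2}{8}\,w(s),\qquad|E(T)|\le\min\left(\frac2Q,\frac{\Lambda a^2S^3}{24}\right)w(T).\label{eq:gE}
\end{align}
Moreover, (\ref{eq:geom}) gives $s/\kappa\le\sinh\theta/\theta$ whenever $s\le s_*$.

For $T>\kappa_*$ we use (\ref{eq:early}) up to $\kappa_*$. Beyond it, the inertial term has the primitive $e^{i\Delta\kappa}Y(\kappa)$. Hence
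\begin{align}
I(T)&=J-N(\kappa_*)+e^{i\Delta\kappa_*}Y(s_*)-e^{i\Delta T}Y(T),\label{eq:late}\\
J&=\int_{\kappa_*}^T\sd\kappa\,e^{i\Delta\kappa}W(s).\nonumber
\end{align}
Integrating the factor $e^{i\Delta\kappa}$ in $J$ by parts and using (\ref{eq:Wbounds}),
\begin{align}
|J|&\le\frac1\Delta\left[w(s_*)+w(S)+\int_{s_*}^S\sd s\,\left(mw+|w'|\right)\right]\nonumber\\
&\le\frac m\Delta\left(2U+\frac{1}{4\pi^2s_*}\right)+\frac{2w(s_*)}{\Delta},\label{eq:J}
\end{align}
where
\begin{align}
U=\frac{c_0}{\sqrt{s_*}},\qquad\frac{2U}{\Gamma_0}=\frac12\sqrt{\frac\epsilon\pi}.\label{eq:U}
\end{align}

\subsection{The explicit bound}

Let $\Delta\le2m$ and $\epsilon\le10^{-2}$. Then $\Lambda=m/Q$, and
\begin{align}
ms_*\ge Qs_*=\frac{2}{\epsilon(\cosh\theta+1)}\ge66,\qquad\Lambda a^2s_*^2=4(\cosh\theta+1)\le12.
\end{align}
So $1/4\pi^2s_*\le0.1\,U$ and $s_*w(s_*)\le1.1\,U$. Since $(\sinh\theta/\theta)^2<2$, we also have $w(\kappa)\le2w(s)$ for $s\le s_*$.

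For $T\le\kappa_*$, equation (\ref{eq:gE}) now gives
\begin{align}
|N(T)|\le\frac{12}{8}\left(\frac23+0.1\right)U=1.15\,U,\qquad|E(T)|\le\frac{\Lambda a^2s_*^3}{12}\,w(s_*)\le1.1\,U.
\end{align}
For $T>\kappa_*$, equation (\ref{eq:J}) gives $|J|\le2.14\,U$. The two $Y$ terms in (\ref{eq:late}) total at most $3w(s_*)/Q\le0.05\,U$.

In both cases $|I|\le3.34\,U<2\sqrt\pi\,U$. By (\ref{eq:U}), this proves Result~\ref{res:general}(a).

\subsection{Small acceleration}

Now let $\Delta>m$ be arbitrary. The letters $c$ and $C$ denote positive constants that depend only on $m$ and $\Delta$. We first show that $I(T)=O(a)$ for $T\le\kappa_*$.

Since $S\le CT$, equation (\ref{eq:gE}) gives
\begin{align}
|E(T)|\le C\min(1,a^2T^3)\left(T^{-3/2}+T^{-2}\right).
\end{align}
The right-hand side is largest at $T=a^{-2/3}$, where it is $O(a)$.

In $N(T)$, the range $s\le1/m$ contributes $O(a^2)$. For $1/m\le s\le s_*$, equation (\ref{eq:geom}) gives $|\sd\sech\eta/\sd s|\le\frac34a^2s$, and hence
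\begin{align}
|g|\le Ca^2s^{1/2}\le Ca^{3/2},\qquad|\sd g/\sd s|\le Ca^2s^{-1/2}.
\end{align}
The range $s_*-a^{-1/2}\le s\le s_*$ therefore contributes $O(a)$.

On the remaining range we integrate by parts, using
\begin{align}
\psi=\frac{\sd\Phi}{\sd s}=\Delta\sech\eta-m\ge\frac{\Delta}{\sqrt{1+a^2s^2/4}}-m\ge ca(s_*-s),\qquad\left|\frac{\sd\psi}{\sd s}\right|\le Ca.
\end{align}
There $\psi\ge ca^{1/2}$, so the boundary terms $g/\psi$ are $O(a)$. The two integrals that arise are bounded by
\begin{align}
Ca^{3/2}\int_0^{s_*}\frac{\sd s}{\sqrt s}=O(a)\qquad\text{and}\qquad Ca^{1/2}\int_0^{s_*-a^{-1/2}}\frac{\sd s}{(s_*-s)^2}=O(a).
\end{align}
Thus $N(T)=O(a)$.

For $T>\kappa_*$, the $Y$ terms in (\ref{eq:late}) are $O(a^{3/2})$, so $I(T)=J+O(a)$. Equations (\ref{eq:J}) and (\ref{eq:U}) then give the upper bound in Result~\ref{res:general}(b). Finally, replacing $W$ in $J$ by its leading term in (\ref{eq:Wbounds}) costs at most $1/4\pi^2s_*=O(a)$. This proves (\ref{eq:master}).

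\subsection{Linear acceleration}\label{app:linear}

For $p=as/2$, equation (\ref{eq:early}) gives $I(\infty)=-\int_0^\infty\sd s\,ge^{i\Phi}$. Split this integral with a smooth cutoff in $s/s_*$ that equals one near $1$ and is supported in $(\frac12,2)$.

Away from $s_*$, the function $\psi$ is monotone with $|\psi|\ge c$. For $s\ge1/m$, the supremum and total variation of $g$ are $O(a^{3/2})$. One integration by parts shows that this part is $O(a^{3/2})$.

Near $s_*$, expanding the integrand of $h$ at small $t$ gives
\begin{align}
h=-\frac mQ\,c_0e^{-3\pi i/4}s^{-3/2}+O(s^{-5/2}),
\end{align}
and the error term contributes $O(a^{3/2})$. At the return we have $\cosh\eta-1=Q/m$, $\Phi=\Phi_a$ and $\sd^2\Phi/\sd\kappa^2=-ak/2$. Stationary phase in $\kappa$ yields
\begin{align}
I(\infty)=-c_0s_*^{-3/2}\sqrt{\frac{4\pi}{ak}}\;e^{i\Phi_a}+O(a^{3/2}),
\end{align}
which is (\ref{eq:linear}).

\section{Bounds for stationary paths}\label{app:stationary}

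Let the proper acceleration be exactly $a$, and measure $\kappa$ and $s$ in units of $1/a$. With $\lambda=m/a$ and $\varphi=\kappa\cosh\theta-s$, equation (\ref{eq:master}) becomes
\begin{align}
R(T)=\frac{1}{\sqrt{2\pi\lambda}\,\sinh\theta}\re\left[e^{-3\pi i/4}\int_{\kappa_*}^T\sd\kappa\,\frac{e^{i\lambda\varphi}}{s^{3/2}}\right]+O(\lambda^{-1}).\label{eq:scaled}
\end{align}
Now $A\alpha^2+B\beta^2=1$, and the paths are labelled by $0\le\alpha\le1$ and $\beta\ge0$. The function $q$ solves $q^{(5)}=(\alpha^2-\beta^2)q'''+\alpha^2\beta^2q'$, with $q=q'=q'''=0$ and $q''=q''''=2$ at $\kappa=0$. So $q$ and its derivatives are continuous in $(\alpha,\beta)$, including at the cusped path $(0,0)$.

We set $n=3$ when treating the family $\alpha=0$, and $n=4$ when treating all stationary paths. We abbreviate $\mu=\alpha\kappa$, $\nu=\beta\kappa$ and $b=B/A<1$, and use
\begin{align}
q''=2ss''+2s'^2,\qquad q'''=2ss'''+6s's'',\qquad q''''=2ss''''+8s's'''+6s''^2.\label{eq:leibniz}
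\end{align}
The condition $s''=0$ is equivalent to $F=0$, where
\begin{align}
F=\frac{q'^2-2qq''}{4A^2\kappa^2}&=\left(\frac{\sinh\mu}{\mu}-b\,\frac{\sin\nu}{\nu}\right)^2\nonumber\\
&\phantom{=}-2\left(\frac{\cosh\mu-1}{\mu^2}-b\,\frac{1-\cos\nu}{\nu^2}\right)(\cosh\mu-b\cos\nu).
\end{align}
For $\mu=0$, $0<b\le1$ and integer $j\ge1$,
\begin{align}
F=b>0\ \text{ at }\nu=2j\pi,\qquad F=-b+\frac{4b(1+b)}{\nu^2}<0\ \text{ at }\nu=(2j-1)\pi.\label{eq:Fsigns}
\end{align}

\subsection{No higher caustics}\label{app:caustics}

We show that $s'',\dots,s^{(n)}$ have no common zero with $\kappa>0$. By (\ref{eq:leibniz}), such a zero has $F=0$ and $q'''=0$, and also $q''''=0$ if $n=4$.

If $B=0$ or $\beta=0$, then $q'''>0$. If $\alpha=0<\beta$, then $q'''=0$ forces $\sin\nu=0$, and $F\ne0$ by (\ref{eq:Fsigns}).

This leaves $\alpha,\beta,B>0$ with $n=4$. Put $r=\mu^2/\nu^2$ and $z=\cosh\mu$. The conditions $q'''=q''''=0$ read
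\begin{align}
b\sin\nu=-\sqrt r\sinh\mu,\qquad b\cos\nu=-rz.
\end{align}
They imply $b^2-r^2z^2=r(z^2-1)$, and substitution in $F$ gives
\begin{align}
F=\frac{1+r}{\mu^2}\left[(b+rz)^2-(z-1)^2\right].
\end{align}
So $F=0$ requires $b+rz=z-1$, and then $b-rz=r(z+1)$. Solving these,
\begin{align}
r=\frac{z-1}{3z+1},\qquad b=\frac{(z-1)(2z+1)}{3z+1},\qquad\cos\nu=-\frac{z}{2z+1}.
\end{align}
Since $\sin\nu<0$ and $\cos\nu>-\frac12$, we have $\nu>4\pi/3$. On the other hand, $b<1$ means $z<1+\sqrt2$. Together with $\mu^2\le2(z-1)$, this gives
\begin{align}
\nu^2=\frac{\mu^2}{r}\le2(3z+1)<8+6\sqrt2<\left(\frac{4\pi}{3}\right)^2,
\end{align}
a contradiction.

\subsection{Uniform bounds on the derivatives}\label{app:uniform}

Call a point $\kappa\ge2\theta$ resonant if $|\eta-\theta|\le\theta/2$. We claim that there are $B_0,c,C>0$, depending only on $\theta$, such that at every resonant point
\begin{align}
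s''&\ge\frac cs&&\text{if }B\le B_0,\label{eq:smallB}\\
\max_{2\le j\le n}|s^{(j)}|&\ge\frac cs\quad\text{and}\quad\max_{2\le j\le5}|s^{(j)}|\le\frac Cs&&\text{if }B\ge B_0.\label{eq:largeB}
\end{align}
Expressions at $\alpha=0$ or $\beta=0$ are understood as limits.

In each of $q$, $q'$ and $q''$, the $B$ term is at most $b$ times the $A$ term in absolute value. For small $B$ we therefore have $s'^2=\cosh^2(\mu/2)(1+O(B))$ and $q''/2=\cosh\mu\,(1+O(B))$. At a resonant point this gives $ss''=q''/2-s'^2=\sinh^2\eta+O(B)$. This proves (\ref{eq:smallB}) for a small enough $B_0$.

For $B\ge B_0$ we have $\beta\le B_0^{-1/2}$, so $(\alpha,\beta)$ lies in a compact set. On any fixed range $2\theta\le\kappa\le K$, equation (\ref{eq:largeB}) follows from Appendix~\ref{app:caustics} by compactness. It remains to treat resonant points with $\kappa\ge K$, for a large $K$.

While $\nu\le2$, equation (\ref{eq:q}) shows that $q/\kappa^2$ increases with $\kappa$ and is at least $1+(A\mu^2+B\nu^2)/14=1+\kappa^2/14$. Then $s'\ge s/\kappa\ge\kappa/4$, which excludes resonance for large $K$.

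Hence $\nu>2$, so that $B|\sin\nu|/\beta\le A\kappa/2$ and $q'\ge A\sinh\mu/\alpha$. Together with $q\le4A\sinh^2(\mu/2)/\alpha^2$, this gives
\begin{align}
s'\ge\tfrac12\sqrt A\,\cosh(\mu/2).
\end{align}
At a resonant point $A$ and $\mu$ are therefore bounded, $s\le C\kappa$ and $\alpha=O(1/s)$. For large $K$ it follows that $B\beta^2\ge\frac12$, so $B$ and $\beta$ are bounded above and away from zero.

The derivatives $q'',\dots,q^{(5)}$ are now bounded. Differentiating $q=s^2$ repeatedly gives $s^{(j)}=O(1/s)$ for $2\le j\le5$. Then (\ref{eq:leibniz}) yields
\begin{align}
ss'''=B\beta\sin\nu+O(1/s),\qquad ss''''=B\beta^2\cos\nu+O(1/s).
\end{align}
If $\alpha=0$, we also have $s'^2=A+O(1/s)$, and so $ss''=-B\cos\nu+O(1/s)$. Since $\sin\nu$ and $\cos\nu$ are never both small, (\ref{eq:largeB}) follows for both values of $n$.

\subsection{Upper bounds}

We use van der Corput's lemma \cite{Stein}: if $|\varphi^{(j)}|\ge\rho$ on an interval and $j\ge2$, the integral of $e^{i\lambda\varphi}$ over it is at most $C_j(\lambda\rho)^{-1/j}$ in modulus.

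Cut $[\kappa_*,\infty)$ into intervals of length $\min(1,\theta/6)$. Since $|\eta'|\le3/2$, each interval is either entirely resonant or has $|\eta-\theta|\ge\theta/4$ throughout.

In the second case $1/|\varphi'|$ and $|\varphi''|/\varphi'^2=\sinh\eta\,|\eta'|/(\cosh\eta-\cosh\theta)^2$ are bounded. The integral of $e^{i\lambda\varphi}$ over any subinterval is then $O(1/\lambda)$.

In the first case $s$ varies by a bounded factor. By (\ref{eq:smallB}) and (\ref{eq:largeB}), the interval splits into a bounded number of pieces, on each of which one fixed derivative of order $2\le j\le n$ is at least $c/s$ in modulus. The integral over any subinterval is then at most $C(s/\lambda)^{1/n}$. For $s\ge\lambda$ this is the trivial bound.

Including the monotone factor $s^{-3/2}$, each interval contributes at most $C\lambda^{-1/n}\kappa^{-3/2+1/n}$, where $\kappa$ is its left end. These bounds are summable because $n>2$. So (\ref{eq:scaled}) gives $R(T)=O(\lambda^{-1/2-1/n})$, uniformly in the path and in $T$. As $\lambda^{-1}=\epsilon\sinh^3\theta$, these are the upper bounds in Result~\ref{res:stationary}.

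\subsection{Lower bounds}

We first find, for any $\theta>0$, a path with a return at which $s''=\dots=s^{(n-1)}=0$. Consider the rectangle $b_0\le b\le1$, $\pi\le\nu\le2\pi$. For $n=3$ put $\mu=0$. For $n=4$ define $\mu\ge0$ by $\mu\sinh\mu=-b\nu\sin\nu$, which is the condition $q'''=0$. In both cases $F$ is continuous, and by (\ref{eq:Fsigns}) it is negative at $\nu=\pi$ and positive at $\nu=2\pi$. The function
\begin{align}
H=\cosh\mu-b\cos\nu-(1-b)\cosh^2\theta
\end{align}
is non-negative at $b=1$, and negative at $b=b_0$ if $b_0>0$ is small.

By the Poincar\'e-Miranda theorem \cite{Kulpa}, two continuous functions that change sign across the two pairs of opposite sides of a rectangle have a common zero. At a common zero of $F$ and $H$ we have $\pi<\nu<2\pi$, and hence $b<1$. Put
\begin{align}
A=\frac{1}{1-b},\qquad B=bA,\qquad\kappa^2=A\mu^2+B\nu^2,\qquad\alpha=\frac\mu\kappa,\qquad\beta=\frac\nu\kappa.
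\end{align}
This defines a circular path for $n=3$ and a loxodromic path for $n=4$. At this $\kappa$ we have $s''=0$ and $s'^2=q''/2=\cosh^2\theta$, and also $s'''=0$ if $n=4$. By Appendix~\ref{app:caustics}, $s^{(n)}\ne0$ there.

On this path $\varphi'$ is bounded away from zero at large $\kappa$. For $\alpha>0$ this holds because $s'\to\infty$. For $\alpha=0$ we have $s'^2\to A$, while $\cosh^2\theta=A(1-b\cos\nu)$. These could agree only at $\nu=3\pi/2$, where $F>0$. So large $\kappa$ contributes $O(1/\lambda)$ to the integral, as above, and the analytic function $\varphi$ has finitely many stationary points $\kappa_j$. They all lie strictly beyond $\kappa_*$. Indeed, by (\ref{eq:p}) a return at $s_*$ would force $q=4\sinh^2(\kappa/2)$, which is impossible for $B,\beta>0$.

We now apply stationary phase to (\ref{eq:scaled}). Call $\kappa_j$ maximal if $\varphi^{(n)}$ is its first non-vanishing derivative. There is at least one such point, and the other stationary points are less degenerate. Each maximal point contributes to the integral $\lambda^{-1/n}e^{i\lambda\varphi(\kappa_j)}$ times a positive constant, multiplied by $e^{\pm i\pi/8}$ if $n=4$. Everything else is $o(\lambda^{-1/n})$. Thus
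\begin{align}
R(\infty)=\lambda^{-1/2-1/n}\left[\mathcal T(\lambda)+o(1)\right],\qquad\mathcal T(\lambda)=\re\sum_{j\text{ maximal}}d_je^{i\lambda\varphi(\kappa_j)},
\end{align}
with $d_j\ne0$ and $|\arg d_j+3\pi/4|\le\pi/8$. Every $d_j$ has a negative real part, so $\mathcal T(0)<0$.

A finite trigonometric sum is almost periodic. There is therefore an $L$ such that every interval of length $L$ contains a $\lambda$ with $\mathcal T(\lambda)\le\mathcal T(0)/2$. Choosing such a $\lambda$ in $[m/a,\,m/a+L]$ gives a path with acceleration at most $a$ and $|R(\infty)|\ge c\,\epsilon^{1/2+1/n}$. This completes the proof of Result~\ref{res:stationary}.

\end{document}
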